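\documentclass[preprint,12pt]{elsarticle}

\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb,amsfonts}

\def\FF{{\cal F}}
\def\eps{\epsilon}
\def\empt{\emptyset}
\def\sem{\setminus}
\def\subs{\subseteq}
\def\opt{{\sf opt}}
\def\TCA{{\sc $1$-CA}}
\def\CFC{{\sc CFC}}
\def\SSCDS{{\sc SS-CDS}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:\/}}{\hfill $\Box$\vskip 0.1in}

\begin{document}

\begin{frontmatter}

\title{2-node-connectivity augmentation by simple local search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two augmentation problems, in each of which as few edges as possible
must be chosen from a given list.
\begin{itemize}
\item
In {\sc $1$-Connectivity Augmentation} the chosen edges must make a connected graph $2$-connected.
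\item
In the more general {\sc Crossing Family Cover} they must cover a symmetric crossing set family.
\end{itemize}
Nutov showed that both problems can be approximated within a factor below $2$.
The known ratios, $1.892$ and later $1.8596$, come from a reduction to {\sc Steiner Tree}
followed by iterative randomized rounding of a hypergraphic LP.

We give a short self-contained proof of the better ratio $3/2+\eps$.
The algorithm is a deterministic local search, with the potential function of Traub and Zenklusen,
that changes a constant number of arcs in each step.
The analysis consists of two uncrossing arguments and the splitting of a tree into small subtrees.
\end{abstract}

\begin{keyword}
$2$-connectivity, symmetric crossing family, local search, approximation algorithm
\end{keyword}

\end{frontmatter}

\section{Introduction} \label{s:intro}

A graph on at least three nodes is {\bf $2$-connected} if it stays connected after the deletion of any one node.
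We are interested in reaching $2$-connectivity from a connected graph by buying few edges.

\begin{center} \fbox{\begin{minipage}{0.96\textwidth}
\underline{\sc $1$-Connectivity Augmentation} ({\TCA}) \\
{\em Input:} \ \ A connected graph $G=(V,E_G)$ and a set $E$ of candidate edges. \\
{\em Output:} A smallest $J \subs E$ for which $G \cup J$ is $2$-connected.
\end{minipage}} \end{center}

Following Nutov \cite{N}, we treat this as a covering problem.
Sets $A,B \subs V$ {\bf cross} if they have a common node and some node of $V$ lies in neither.
A family $\FF$ of non-empty proper subsets of $V$ is {\bf crossing} if it contains the intersection
and the union of every two of its members that cross.
It is {\bf symmetric} if it is closed under complementation.
An edge {\bf covers} $A$ if it joins $A$ to $V \sem A$,
and an edge set covers $\FF$ if each member of $\FF$ is covered by one of its edges.

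\begin{center} \fbox{\begin{minipage}{0.96\textwidth}
\underline{\sc Crossing Family Cover} ({\CFC}) \\
{\em Input:} \ \ A graph $(V,E)$ and a symmetric crossing family $\FF$ on $V$. \\
{\em Output:} A smallest $J \subs E$ that covers $\FF$.
\end{minipage}} \end{center}

Parallel edges are allowed. As in \cite{N}, the family is accessed by polynomial time {\bf queries}.
A query $(s,t,I)$ consists of two nodes and an arbitrary edge set $I$ on $V$.
The answer is an inclusion minimal member of $\FF$ that contains $s$, misses $t$, and is not covered by $I$,
or a report that there is none.

The main result of \cite{N} on these problems is that both admit a ratio below~$2$, specifically $1.892$.
We prove a stronger bound from first principles.
The first step is the following reduction from \cite{N}, for which we give a proof that avoids block-trees.

\begin{theorem} \label{t:1}
An $\alpha$-approximation algorithm for {\CFC} yields an $\alpha$-approximation algorithm for {\TCA}.
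\end{theorem}

The second step is our main contribution.

\begin{theorem} \label{t:2}
For every fixed integer $k \geq 1$, {\CFC} has a deterministic polynomial time algorithm
with approximation ratio $\frac{3}{2}+\frac{5}{2k}$.
\end{theorem}

Already $k=7$ gives $13/7<1.858$.

\begin{corollary} \label{c:main}
{\CFC} and {\TCA} can be approximated within $3/2+\eps$ for every fixed $\eps>0$,
and in particular within $1.892$.
\end{corollary}

The earlier proofs of a ratio below $2$ go through {\sc Steiner Tree}.
Extending a construction of Basavaraju et al.~\cite{BFGM} for cacti,
Nutov \cite{N} reduced {\CFC} to special Steiner instances.
For these, Byrka, Grandoni, and Jabal Ameli \cite{BGA} had obtained ratio $1.91$.
Angelidakis, Hyatt-Denesik, and Sanit\`{a} \cite{ADS} simplified the analysis and reached $1.892$.
Hyatt-Denesik, Jabal Ameli, and Sanit\`{a} \cite{HJS} reached $1.8596$,
the best previous ratio that we know of.
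These bounds need a decomposition into components with few terminals, a hypergraphic LP,
the iterative randomized rounding of \cite{BGRS}, and a carefully chosen witness tree.
A shorter argument \cite{N-BB} uses a {\sc Steiner Tree} algorithm as a black box, but it gives only $1.942$.
Our proof needs none of these tools, and it invokes no external theorem.

Our algorithm is an adaptation of the local search of Traub and Zenklusen \cite{TZ1,TZ2},
which gives ratio $3/2+\eps$ for edge-connectivity augmentation, even with arbitrary costs.
From their work we take the potential function, the step that inserts both orientations of some edges,
and the idea of making one arc responsible for each cut.
In \cite{TZ2} the cuts are those of a ring.
Responsibility is defined there through a planar arborescence of shortened arcs,
and improving steps are found by dynamic programming over ``thin'' components.

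The new observation here is that {\em a linear order is enough}.
The arcs of a directed solution can be ordered so that every set is entered
by the first arc whose head it contains (Lemma~\ref{l:order}).
This needs neither a ring nor any other representation of $\FF$.
We then split an optimal solution into connected pieces of constant size.
Each piece can replace all the arcs assigned to it except the first.
So only one arc per piece is lost, which for unit costs is negligible.

Connectedness here refers to the separability graph of \cite{N}.
Lemma~\ref{l:con} is a version of the characterization given there,
and its proof is a condensed form of Nutov's uncrossing argument.

We mention some further related work.
Ratio $2$ for {\TCA} is classical and is obtained from a directed problem \cite{FJ,KT}.
Improving a directed solution by pieces of an optimal one goes back, for tree augmentation,
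to Cohen and Nutov \cite{CN}.
Assigning each set to the first of its cores in some order also appears in covering algorithms,
see for example \cite{BN}.
When $\FF$ is the family of minimum edge-cuts of a graph, the better ratio $1.393$ is known \cite{CTZ}.
The paper \cite{N} also contains a separate result on $2$-connected dominating sets, which we do not treat.

Section~\ref{s:1} proves Theorem~\ref{t:1} and Section~\ref{s:2} proves Theorem~\ref{t:2}.
Section~\ref{s:appl}, which is not needed for these theorems,
recovers the reduction of \cite{N} from {\CFC} to Steiner instances.

\section{From {\TCA} to {\CFC} (Theorem~\ref{t:1})} \label{s:1}

Let $(G,E)$ be a {\TCA} instance, where $G$ has at least three nodes and no loops.
The groundset of the {\CFC} instance will be $E_G$.
For $X \subs E_G$ let $\partial X$ be the set of nodes incident both to an edge in $X$ and to an edge in $E_G \sem X$.
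Since $G$ is connected, $\partial X$ is empty only for $X=\empt$ and $X=E_G$. Let
\[
\FF=\{X \subs E_G : |\partial X|=1\} \ .
\]

\begin{lemma} \label{l:fam}
The family $\FF$ is symmetric and crossing.
\end{lemma}
\begin{proof}
Symmetry is clear. For the rest we use the standard submodularity of $|\partial X|$.
A node in one of $\partial(X \cap Y),\partial(X \cup Y)$ lies in $\partial X \cup \partial Y$,
and a node in both lies in $\partial X \cap \partial Y$. Hence
$|\partial(X \cap Y)|+|\partial(X \cup Y)| \leq |\partial X|+|\partial Y|$.
If $X,Y \in \FF$ cross, then the right side is $2$ and both terms on the left are positive, so both are $1$.
\end{proof}

For each $f=uv \in E$ fix a simple $uv$-path in $G$, and let $f'$ be the pair formed by its first and last edges.
We view $f'$ as an edge on the groundset $E_G$. If it is a loop, it covers nothing and may be discarded.

\begin{lemma} \label{l:red}
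For $J \subs E$, the graph $G \cup J$ is $2$-connected iff $\{f':f \in J\}$ covers $\FF$.
\end{lemma}
\begin{proof}
Call a partition $(A,\{x\},B)$ of $V$ a {\bf split} if $A,B$ are non-empty and no edge of $G$ joins them.
Then $G \cup J$ is $2$-connected iff for every split some $f \in J$ joins $A$ to $B$.

For a split, let $X_A$ be the set of edges of $G$ with an end in $A$. Then $\partial X_A=\{x\}$, so $X_A \in \FF$.
Every $X \in \FF$ arises in this way: if $\partial X=\{x\}$,
let $A$ and $B$ be the sets of ends, other than $x$, of the edges in $X$ and in $E_G \sem X$, respectively.

It remains to check that $f=uv$ joins $A$ to $B$ iff $f'$ covers $X_A$.
If $x \notin \{u,v\}$, then the first edge of the path is in $X_A$ iff $u \in A$,
and the last edge is in $X_A$ iff $v \in A$, as required.
If $x \in \{u,v\}$, then $f$ does not join $A$ to $B$.
In this case the other nodes of the path lie all in $A$ or all in $B$, so $f'$ does not cover $X_A$.
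\end{proof}

Finally, we answer a query $(s,t,I)$.
For a node $x$ of $G$, call two elements of $E_G$ adjacent if they share an end other than $x$ or are joined by an edge of $I$.
The sets $X$ with $\partial X \subs \{x\}$ that $I$ does not cover are exactly the unions of components of this graph.
We compute the component of $s$ for each $x$, and return a smallest one that misses $t$, if there is any.
Theorem~\ref{t:1} follows.

\section{Local search for {\CFC} (Theorem~\ref{t:2})} \label{s:2}

We may assume that $\FF \neq \empt$ and that $E$ covers $\FF$.
Fix a root $r \in V$ and let $\FF_r=\{A \in \FF:r \notin A\}$.
Each edge gives two opposite {\bf arcs}, and for $K \subs E$ we write $\vec{K}$ for the set of the $2|K|$ arcs of $K$.
An arc {\bf enters} $A$ if its head is in $A$ and its tail is not.
A set $D \subs \vec{E}$ is a {\bf directed cover} if every member of $\FF_r$ is entered by an arc of $D$.
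For example, $\vec{E}$ is a directed cover.

Let $J(D)$ be the set of edges that have at least one arc in $D$.
If $D$ is a directed cover then $J(D)$ covers $\FF$, since $\FF$ is symmetric.
The {\bf potential} of $D$ is
\[
\Phi(D)=|D|+|J(D)| \ .
\]

\begin{algorithm}[H]
\caption{{\sc Local Search}$(V,E,\FF,k)$} \label{alg}
\DontPrintSemicolon
$D \gets \vec{E}$\;
\While{some directed cover $D'$ has $|D \triangle D'| \leq 10k+1$ and $\Phi(D')<\Phi(D)$}{$D \gets D'$\;}
\Return{$J(D)$}\;
\end{algorithm}

\medskip

The analysis uses three lemmas. The first one orders a directed cover.

\begin{lemma} \label{l:order}
Let $D$ be a directed cover and let $t_0=r$.
There are arcs $a_1,\ldots,a_m \in D$, with distinct heads $t_1,\ldots,t_m \neq r$, such that
every $A \in \FF_r$ contains some $t_i$ and is entered by $a_i$ for the least such $i$.
\end{lemma}
\begin{proof}
Suppose that $a_1,\ldots,a_{i-1}$ have been chosen.
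If every member of $\FF$ meets $\{t_0,\ldots,t_{i-1}\}$, stop.
Otherwise let $M_i$ be an inclusion maximal member of $\FF$ that misses these nodes,
and let $a_i \in D$ be an arc entering $M_i$.
Its head $t_i$ is a new node, so the process ends.

Now every $A \in \FF_r$ contains some $t_i$. Take the least such $i$.
Both $A$ and $M_i$ contain $t_i$ and miss $t_0,\ldots,t_{i-1}$.
So they cross, $A \cup M_i \in \FF$, and maximality gives $A \subs M_i$.
The tail of $a_i$ is outside $M_i$, hence $a_i$ enters $A$.
\end{proof}

The second lemma describes undirected covers.
An {\bf item} is a node of $V$, viewed as a singleton, or an edge of $E$, viewed as the set of its ends.
Items $x,y$ are {\bf separable} if some member of $\FF$ contains $x$ and is disjoint from $y$.
This relation is symmetric because $\FF$ is.
Let $H$ be the graph on the set $V \cup E$ of items in which two items are adjacent if they are not separable.

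\begin{lemma} \label{l:con}
Let $J,K \subs E$.
\begin{itemize}
\item[{\em (i)}]
If $H[K]$ is connected and each of $s,t \in V$ has a neighbor in $K$,
then $K$ covers every $A \in \FF$ with $s \in A$ and $t \notin A$.
\item[{\em (ii)}]
If $J$ covers $\FF$, then $H[J]$ is connected and every $v \in V$ has a neighbor in $J$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), take an $st$-path in $H$ whose inner items are in $K$.
If $K$ does not cover $A$, then each item of the path is contained in $A$ or disjoint from it.
So two consecutive items are separable, a contradiction.

For (ii), since $J \neq \empt$, it suffices to show that $H[U]$ is connected for $U=J$ and for $U=J \cup \{v\}$.
Suppose that $H[U]$ has a component $C \neq U$, and let $X \subs V$ be the union of the items in $C$.

We claim that for every $y \in U \sem C$ some $B \in \FF$ contains $X$ and is disjoint from $y$.
List $C$ as $x_1,x_2,\ldots$ so that each $x_i$ with $i>1$ is adjacent to an earlier item.
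As $x_i$ and $y$ are not adjacent, some $B_i \in \FF$ contains $x_i$ and is disjoint from $y$.
If $x_i$ is adjacent to $x_h$ with $h<i$, then $B_h$ meets $x_i$.
Hence $B_i$ meets $B_1 \cup \cdots \cup B_{i-1}$, and as both miss $y$, they cross.
By induction $B=\bigcup_i B_i$ is in $\FF$, which proves the claim.

In particular, some member of $\FF$ contains $X$. Let $A$ be an inclusion minimal one, and let $g \in J$ cover $A$.
Since $g$ has an end outside $X$, we have $g \in U \sem C$. Let $B$ be given by the claim for $y=g$.
Both $A$ and $B$ contain $X$ and miss the end of $g$ outside $A$, so $A \cap B \in \FF$.
But $A \cap B$ contains $X$ and misses the end of $g$ inside $A$, contradicting the choice of $A$.
\end{proof}

The third lemma is folklore.

\begin{lemma} \label{l:tree}
Every tree with $n$ nodes is a union of subtrees with node sets $K_0,\ldots,K_p$ such that
$p \leq n/k$, $|K_j| \leq 2k$ for all $j$, and $\sum_j |K_j|=n+p$.
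\end{lemma}
\begin{proof}
If $n \leq k$, take $p=0$. Otherwise root the tree, and let $x$ be a deepest node whose subtree has more than $k$ nodes.
The subtrees of the children of $x$ have at most $k$ nodes each and at least $k$ in total.
So some of them together have between $k$ and $2k-1$ nodes.
These nodes and $x$ form one of the sets $K_j$.
Delete these nodes, keep $x$, and apply induction.
\end{proof}

\paragraph{The approximation ratio}
Let $D$ be the final directed cover of Algorithm~\ref{alg}.
Give an arc $a \in D$ weight $w(a)=1$ if its opposite arc is in $D$, and $w(a)=2$ otherwise.
Thus $w(D)=2|J(D)|$. We claim that for all $S \subs D$ and all $K \subs E$ with $|K| \leq 2k$,
\begin{equation} \label{e:loc}
\mbox{if } D'=(D \sem S) \cup \vec{K} \mbox{ is a directed cover, then } w(S) \leq 3|K| \ .
\end{equation}
Suppose that $w(S)>3|K|$.
If $S$ has more than $3|K|+1$ arcs, keep only $3|K|+1$ of them in $S$.
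Then still $w(S)>3|K|$ and $D'$ is a directed cover, and $|D \triangle D'| \leq (6k+1)+4k$.
Deleting $S$ lowers $\Phi$ by at least $w(S)$, since an arc of weight $2$ takes its edge with it.
Adding $\vec{K}$ raises $\Phi$ by at most $3|K|$.
So $\Phi(D')<\Phi(D)$ and the algorithm would not have stopped. This proves (\ref{e:loc}).

The arcs $a_1,\ldots,a_m$ of Lemma~\ref{l:order} form a directed cover,
so (\ref{e:loc}) with $K=\empt$ shows that $D=\{a_1,\ldots,a_m\}$.

Let $J^*$ be an optimal solution and $\opt=|J^*|$.
By Lemma~\ref{l:con}(ii), $H[J^*]$ has a spanning tree. Split it into $K_0,\ldots,K_p$ by Lemma~\ref{l:tree}.
By Lemma~\ref{l:con}(ii) again, we can partition $\{t_0,\ldots,t_m\}$ into possibly empty parts $T_0,\ldots,T_p$
so that every node of $T_j$ has a neighbor in $K_j$. Let
\[
S_j=\{a_i : t_i \in T_j \mbox{ and } t_h \in T_j \mbox{ for some } h<i\} \ .
\]

Then $(D \sem S_j) \cup \vec{K}_j$ is a directed cover.
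Indeed, let $A \in \FF_r$ and let $i$ be least with $t_i \in A$, so that $a_i$ enters $A$.
If $a_i \notin S_j$ we are done.
Otherwise $T_j$ contains both $t_i \in A$ and an earlier node $t_h \notin A$.
By Lemma~\ref{l:con}(i) some edge of $K_j$ covers $A$, and one of its two arcs enters $A$.

Hence $w(S_j) \leq 3|K_j|$ by (\ref{e:loc}).
An arc $a_i$ belongs to no $S_j$ only if $t_i$ is the first node of its part.
One of the $p+1$ parts starts with $t_0$, so there are at most $p$ such arcs. Therefore
\[
2|J(D)|=w(D) \leq 2p+3\sum_{j=0}^p |K_j|=3\,\opt+5p \leq \left(3+\frac{5}{k}\right)\opt \ .
\]

\paragraph{The running time}
The potential is a non-negative integer that starts at $3|E|$, so there are at most $3|E|$ improving steps.
Each search examines at most $(2|E|+1)^{10k+1}$ sets $D'$.
To test whether $D'$ is a directed cover, run the process from the proof of Lemma~\ref{l:order} on $D'$.
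If some $M_i$ is not entered by $D'$, the answer is no. Otherwise that proof shows that the answer is yes.

By symmetry, $M_i$ is the complement of an inclusion minimal member of $\FF$ that contains $t_0,\ldots,t_{i-1}$.
To find one, ask the queries $(r,t,\{rt_1,\ldots,rt_{i-1}\})$ for all $t \notin \{t_0,\ldots,t_{i-1}\}$.
Any returned set will do, and if none is returned then no such member exists.
The proof of Theorem~\ref{t:2} is complete.

\section{An additional application} \label{s:appl}

In the {\sc Subset Steiner Connected Dominating Set} ({\SSCDS}) problem of \cite{N},
a graph comes with an independent set $R$ of terminals.
One seeks a smallest set of non-terminals that induces a connected subgraph and contains a neighbor of every terminal.
Lemma~\ref{l:con} also gives the reduction to this problem.

\begin{corollary}[\cite{N}] \label{c:ss}
{\CFC} reduces, with no loss in the ratio, to {\SSCDS} instances in which
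every terminal has a clique as its neighborhood and every non-terminal is adjacent to at most two terminals.
\end{corollary}
\begin{proof}
Distinct inclusion minimal members $A,B$ of $\FF$ are disjoint,
as otherwise $A \cap B$ or $V \sem B$ would be a member properly contained in $A$.
Let $R$ contain one node from each minimal member, and take the graph $H[R \cup E]$.

A terminal is separable from every item that misses its minimal member.
So $R$ is independent and each $f \in E$ is adjacent to at most two terminals.
If $A \in \FF$ contains $f$ and is disjoint from $g$, then a terminal in $A$ is separable from $g$,
and a terminal outside $A$ is separable from $f$.
So the neighbors of a terminal form a clique.
Every $A \in \FF$ contains a terminal, and so does $V \sem A$.
Thus by Lemma~\ref{l:con} the two instances have the same feasible solutions.

The minimal members of $\FF$ are the minimal answers to the queries $(s,t,\empt)$.
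Disjoint items $x,y$ are separable iff the query $(s,t,\{x,y\} \cap E)$, for any $s \in x$ and $t \in y$, returns a set.
Items that intersect are not separable. So the construction takes polynomial time.
\end{proof}

\end{document}
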